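# Horizons and Null Infinity: A Canon by Inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weakly isolated horizon can serve as the boundary of a black hole or as null infinity. We determine when a single one does both, that is, when the horizon of one Einstein–Maxwell solution is the null infinity of a conformally related solution. This never happens at a vacuum horizon. It happens at every Majumdar–Papapetrou horizon, and more generally for an infinite-dimensional family of Israel–Wilson–Perjés solutions. Without assuming symmetry or analyticity, we prove that this family is exhaustive: exactly, near the horizon, if the Bondi mass is nonzero, and to infinite order if it vanishes.

---

**Introduction:** Ashtekar and Speziale [1] showed that the horizon $\Delta^+$ of a black hole in equilibrium and future null infinity $\mathscr I^+$ are both weakly isolated horizons (WIHs). They traced the opposite physics of the two to the field equations. The metric that is regular at $\Delta^+$ obeys Einstein's equations, the one that is regular at $\mathscr I^+$ obeys their conformal version, and the two sets remove complementary terms from the evolution equation of the horizon connection. The comparison has since been developed for fluxes, charges and larger symmetry groups [2,3]. It leaves open when one WIH can play both roles.

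This can happen if a Maxwell field is present. Couch and Torrence [4] found a conformal isometry of the extremal Reissner–Nordström exterior that exchanges $\Delta^+$ and $\mathscr I^+$, and which matches the Aretakis and Newman–Penrose constants [5]. It has been extended to other spherical black holes and branes and, for separated wave equations, to rotating black holes [6]. The closest work to ours is that of Agrawal, Charalambous and Donnay [7]. They showed that a neighborhood of any $\mathscr I^+$ is conformal to a neighborhood of an extremal, non-rotating horizon. The dual metric need not satisfy any field equations, however, and their self-dual example is again Reissner–Nordström. Here we impose field equations on both metrics and find the solutions.

A *double WIH* is an oriented 4-manifold with boundary $\mathfrak h\cong\mathbb S^2\times\mathbb R$, carrying fields $(g,F,\Omega,\tilde F)$ that are smooth up to $\mathfrak h$, such that:

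(i) $(g,F)$ solves the Einstein–Maxwell equations with $\Lambda=0$, and $\mathfrak h$ is a non-expanding null surface generated by the $\mathbb R$ factors;

(ii) $\Omega$ is positive in the interior and has a simple zero on $\mathfrak h$, and $(\tilde g=\Omega^{-2}g,\tilde F)$ solves the same equations in the interior.

Thus $\mathfrak h$ is a horizon of $g$ and null infinity of $\tilde g$. No relation between $F$ and $\tilde F$ is assumed, and vacuum solutions are allowed. We identify double WIHs that differ by a diffeomorphism, a constant rescaling $(g,F,\Omega)\to(c^2g,cF,c\Omega)$, or constant duality rotations of $F$ and of $\tilde F$.

**Theorem.**

*(a) Let $h$ be a complex harmonic function near the origin of $\mathbb R^3$, with $m=h(0)$ real. Set $\Omega=|\vec x|$. The Israel–Wilson–Perjés (IWP) solution with potential $H=1/\Omega+h$ defines an analytic double WIH. Its second metric is the IWP solution with potential $U=\Omega H$, and has Bondi mass $m$. We call this the Kelvin pair of $h$.*

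*(b) Near any cross-section $S$ of $\mathfrak h$, and for every $k$, a double WIH agrees with a Kelvin pair up to $O(\Omega^k)$. In particular, the horizon is charged, round and non-rotating, no radiation crosses $\mathscr I^+$, and the Bondi mass and the charge of $\tilde F$ have equal magnitude.*

*(c) If the Bondi mass is nonzero, or if the fields are analytic, the double WIH is exactly a Kelvin pair in a neighborhood of $S$.*

IWP solutions are those with a supercovariantly constant spinor whose Killing vector is timelike [8,9]. So stationarity and supersymmetry are both consequences of (i) and (ii).

We first compare the two sets of field equations and construct the Kelvin pairs. We then determine the geometry of $\mathfrak h$, the expansion away from it, and finally the space-time itself.

| Notion | $\mathfrak h$ as $\Delta^+$ | $\mathfrak h$ as $\mathscr I^+$ |
|---|---|---|
| Physical metric | $g$ | $\tilde g=\Omega^{-2}g$ |
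| Self-dual Maxwell field | $\mathcal F$ | $\tilde{\mathcal F}=\Omega^{-1}\mathcal G$ |
| Its derivative | $X_{cab}=\nabla_c\mathcal F_{ab}$ | $\tilde X_{cab}=\Omega\tilde\nabla_c\tilde{\mathcal F}_{ab}$ |
| IWP potential | $H$ | $U=\Omega H$ |
| Leading geometry | $AdS_2\times\mathbb S^2$ | Minkowski |

*Table I: The two readings of a double WIH.*

**Two sets of field equations:** We use Wald's curvature conventions, move indices with $g$, and write $\hat=$ for equality on $\mathfrak h$. Set $A^+=A+i{*A}$, $\mathcal F=F^+$, $\mathcal C=C^+$ for the Weyl tensor, and $\Upsilon=d\ln\Omega$. Self-dual and anti-self-dual 2-forms are orthogonal and commute as matrices. For self-dual $\mathcal A,\mathcal B$, the product $\mathcal A_{ac}\bar{\mathcal B}_b{}^c$ determines $\mathcal A\otimes\bar{\mathcal B}$.

The field equations are $d\mathcal F=0$ and $R_{ab}=\mathcal F_{ac}\bar{\mathcal F}_b{}^c$. The latter is equivalent to
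$$R_{abcd}=C_{abcd}+{\rm Re}\,(\mathcal F_{ab}\bar{\mathcal F}_{cd}).\tag1$$
The last term drops out of the Ricci identity for $\mathcal F$, leaving
$$2\nabla_{[e}X_{c]ab}=\tfrac12\big(\mathcal C_{eca}{}^d\mathcal F_{db}+\mathcal C_{ecb}{}^d\mathcal F_{ad}\big).\tag2$$
The Bianchi identities of the two metrics read
$$\nabla_d\mathcal C_{abc}{}^d=\bar{\mathcal F}_c{}^dX_{dab},\qquad \Omega\nabla_d(\Omega^{-1}\mathcal C_{abc}{}^d)=\bar{\mathcal G}_c{}^d\tilde X_{dab}.\tag3$$
Here
$$\tilde X_{cab}=\nabla_c\mathcal G_{ab}+\Upsilon_c\mathcal G_{ab}+\Upsilon_a\mathcal G_{cb}+\Upsilon_b\mathcal G_{ac}-g_{ca}\Upsilon^d\mathcal G_{db}-g_{cb}\Upsilon^d\mathcal G_{ad},\tag4$$
which is smooth up to $\mathfrak h$.

Comparing the two Ricci tensors, and subtracting the two equations (3), gives
$$\nabla_a\nabla_b\Omega=\frac{|\nabla\Omega|^2}{2\Omega}\,g_{ab}+\frac\Omega2\big(\mathcal G_{ac}\bar{\mathcal G}_b{}^c-\mathcal F_{ac}\bar{\mathcal F}_b{}^c\big),\tag5$$
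$$\bar{\mathcal F}_c{}^dX_{dab}-\bar{\mathcal G}_c{}^d\tilde X_{dab}=\mathcal C_{abc}{}^d\Upsilon_d .\tag6$$
Bergqvist and Eriksson [10] showed that the Bach tensor of an Einstein–Maxwell solution with $\Lambda=0$ is a fixed nonzero multiple of $X_{cad}\bar X^c{}_b{}^d$. The Bach tensor of $\tilde g$ is $\Omega^2$ times that of $g$. Hence
$$X_{cad}\bar X^c{}_b{}^d=\tilde X_{cad}\bar{\tilde X}{}^c{}_b{}^d .\tag7$$

**Kelvin pairs:** A nowhere vanishing complex harmonic function $H$ defines the IWP solution [8]
$$g=-|H|^{-2}(dt+\omega)^2+|H|^2d\vec x^{\,2},\qquad d\omega=\pm i\star(\bar HdH-Hd\bar H),\tag8$$
with $\mathcal F=[(dt+\omega)\wedge dH^{-1}]^+$. The sign is tied to the orientation so that $K=\partial_t$ satisfies
$$\mathcal F_{ab}K^b=-\nabla_aH^{-1},\qquad(\nabla_aK_b)^+=\bar H^{-1}\mathcal F_{ab}.\tag9$$
Differentiate the second equation and use $\nabla_c\nabla_aK_b=-R_{abc}{}^dK_d$ with (1). The Ricci term cancels against $\nabla_c\bar H^{-1}$, and
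$$X_{cab}=-\bar H\,\mathcal C_{abcd}K^d.\tag{10}$$

Let $\Omega=|\vec x|$. The metric $\Omega^{-4}d\vec x^{\,2}$ is flat, with radial coordinate $R=1/\Omega$. By Kelvin's theorem $U=\Omega H$ is harmonic for it. Its Hodge star on 1-forms is $\Omega^{-2}\star$, and $\bar UdU-Ud\bar U=\Omega^2(\bar HdH-Hd\bar H)$. Therefore $\Omega^{-2}g$ is the IWP metric with potential $U$ and the same $\omega$. Inversion about a puncture is familiar from Brill–Lindquist data [11], and the view of the Couch–Torrence map through optical geometry goes back to Brännlund [12].

This construction works on any open subset of $\mathbb R^3\setminus\{0\}$, and we then speak of a *local* Kelvin pair. Applying (9) and (10) to both metrics, and using the unit vector $T=|H|K$, we find
$$\gamma:=\mathcal F-\mathcal G=\frac{|U|}{U}\,(\Upsilon\wedge T)^+,\qquad|\Upsilon|=|U|^{-1},\qquad X=\tilde X .\tag{11}$$

Now take $H=1/\Omega+h$ as in (a). Then $U=1+m\Omega+O(\Omega^2)$ is analytic in $\Omega$ and the angles $x^A$. Because $m$ is real, $d\omega$ is analytic across $\Omega=0$ and pulls back to zero there. Radial integration gives an analytic, purely angular $\omega=O(\Omega)$. Write $|H|^2=\Omega^{-2}+2m\Omega^{-1}+\beta$ with $\beta$ analytic, and define $u$ by $t=u+\Omega^{-1}-2m\ln\Omega-\int_0^\Omega\beta$. Then $dt+\omega=\theta-|H|^2d\Omega$, where $\theta=du+\alpha$ and $\alpha=O(\Omega)$ is analytic and angular. With $\mathring q$ the unit round metric,
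$$g=-\Omega^2|U|^{-2}\theta^2+2\,\theta\,d\Omega+|U|^2\mathring q .\tag{12}$$
This is analytic and non-degenerate at $\Omega=0$, which is a non-expanding null surface (compare [13]). Angular derivatives of $U$ are $O(\Omega^2)$, so $\mathcal F$ and $\tilde{\mathcal F}$ are analytic too, and $F\,\hat=\,du\wedge d\Omega$. Since $U=1+m/R+O(R^{-2})$, the second solution has mass $m$ and charge of magnitude $|m|$. This proves (a).

**Geometry of the common WIH:** Consider an arbitrary double WIH, and let $n_a=\nabla_a\Omega$. By (5), $\nabla_an_b$ is proportional to $g_{ab}$ on $\mathfrak h$. Since the expansion vanishes, $\nabla_an_b\,\hat=\,0$. The Raychaudhuri equation then gives $\mathcal F_{ab}n^b\,\hat=\,-e\,n_a$ for a complex function $e$. For directions $c$ tangent to $\mathfrak h$ it follows that
$$X_{cab}n^b\,\hat=\,-n_a\nabla_ce .$$

Multiplying (6) by $\Omega$ gives $\mathcal C_{abcd}n^d\,\hat=\,0$. Contracting (6) with $n^c$ gives $\bar e\,n^cX_{cab}\,\hat=\,0$. So $n(e)=0$ wherever $e\ne0$.

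Let $\zeta$ be a complex null vector tangent to a cross-section, with $\zeta\wedge n$ anti-self-dual, and let $l$ be transverse to $\mathfrak h$. Evaluating $d\mathcal F=0$ on $(n,l,\zeta)$ gives $\zeta(e)=0$ wherever $e\neq0$. Hence $e^2$ is a holomorphic or antiholomorphic function on the sphere of generators, and $e$ is constant.

By the Gauss equation, (1) and $\mathcal C_{abcd}n^d\,\hat=\,0$, the cross-sections have Gauss curvature $|e|^2$. Gauss–Bonnet forces $e\ne0$. *Thus no vacuum horizon is a double WIH.* We rescale and rotate so that $e=1$. The induced metric is then $\mathring q$, and $n^cX_{cab}\,\hat=\,0$.

Next contract (7) with $n^b$ on $\mathfrak h$. By (4), $n^c\tilde X_{cab}\,\hat=\,0$ as well, so the sums over $c$ reduce to an orthonormal frame of a cross-section. The left side vanishes because $e$ is constant. Equation (4) gives $\tilde X_{Aab}n^b\,\hat=\,n_a\tilde{\mathcal F}_{Ac}n^c$, so the right side is $-n_a\sum_A|\tilde{\mathcal F}_{Ac}n^c|^2$. Therefore $\tilde F$ has no radiation field.

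Introduce Gaussian null coordinates with $n\,\hat=\,\partial_v$, $S=\{v=r=0\}$, and $r$ an affine parameter:
$$g=2\,dv\,dr+g_{vv}dv^2+2g_{vA}dv\,dx^A+q_{AB}dx^Adx^B .$$
Our findings are
$$g_{vv},\,g_{vA}=O(r^2),\quad q\,\hat=\,\mathring q,\quad F_{vr}\,\hat=\,1,\quad F_{AB}\,\hat=\,F_{vA}\,\hat=\,\tilde F_{vA}\,\hat=\,0,\quad\partial_r\Omega\,\hat=\,1.\tag{13}$$

**Expansion away from the WIH:** We now work with formal Taylor series in $(v,r)$ at $S$, allowing finitely many inverse powers of $r$. Give $r$ and $dr$ weight $+1$, and $v$ and $dv$ weight $-1$. Write $O_w$ for a tensor that contains only terms of weight at least $w$. This is the grading used for transverse deformations of extremal Killing horizons [14], but we assume no Killing field. The background, of weight zero, is
$$\mathring g=-r^2dv^2+2\,dv\,dr+\mathring q,\qquad\mathring F=dv\wedge dr .\tag{14}$$
The metric $r^{-2}\mathring g$ is flat, with $R=1/r$ and $t=v+R$.

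*Lemma 1. Let $(g,F)$ and $(g',F')=O_0$ be Einstein–Maxwell solutions obeying the conditions on $g$ and $F$ in (13), and let $w\ge1$. If the differences of $q_{AB}dx^Adx^B$ and of $F_{rA}\,dr\wedge dx^A$ at $v=0$ are $O_w$, then $g-g'$ and $F-F'$ are $O_w$.*

*Proof.* Induct on the total degree $d$ in $(v,r)$, treating the metric first. Its degree $d$ terms enter the degree $d-2$ parts of $R_{AB}$, $R_{rA}$ and $R_{vr}$ only through
$$-\partial_v\partial_rq_{AB},\qquad\tfrac12\partial_r^2g_{vA},\qquad\tfrac12\big(\partial_r^2g_{vv}-\mathring q^{AB}\partial_v\partial_rq_{AB}\big).$$
Maxwell's equations at degree $d-1$ can be solved for $\partial_vF_{rA}$, $\partial_rF_{vA}$, and the $v$ and $r$ derivatives of $F_{vr}$ and $F_{AB}$. All other terms have been treated earlier in the induction, so their differences are $O_w$.

Modulo $O_w$, the degree $d$ part of the difference therefore consists of $r^d$ terms in $q_{AB},F_{rA}$ and $v^d$ terms in $q_{AB},F_{vA}$. The former are $O_w$ by assumption. The latter vanish by (13). ∎

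Comparison with (14) gives $g=\mathring g+O_1$ and $F=\mathring F+O_1$. The Maxwell part of the same induction, with $\tilde F_{vA}\,\hat=\,0$, gives $\tilde F=O_0$. The $rr$ component of (5) is
$$\partial_r^2\Omega=\tfrac12\Omega\big(\mathcal G_{rc}\bar{\mathcal G}_r{}^c-\mathcal F_{rc}\bar{\mathcal F}_r{}^c\big).\tag{15}$$
Solving it in powers of $r$ gives $\Omega=r(1+O_1)$. Hence $\mathcal G$, $\mathcal C$, $X$ and $\tilde X$ are all $O_1$.

We compare the given fields with a Kelvin pair, written in Gaussian coordinates based on a cross-section $u=\chi(x^A)$. Let $\delta$ denote the difference. The scaling $(u,\Omega)\to(u/\epsilon,\epsilon\Omega)$ sends $(h,\chi)$ to $(\epsilon h(\epsilon\,\cdot),\epsilon\chi)$. So the degree $\ell$ part of $h$ first enters $g,F,\Omega/r,\mathcal G$ at weight $\ell+1$, and does so linearly. We prove by induction the following statement.

$(I_w)$: *For some $\chi$, some harmonic polynomial $h$ of degree at most $w-2$, and some constant duality rotation of $\tilde F$, the differences $\delta g$, $\delta F$, $\delta\Omega/r$ and $\delta\mathcal G$ are $O_w$.*

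We have just shown $(I_1)$, with $h=\chi=0$. Assume $(I_w)$, and let $r\psi_{abcd}$ and $\xi_{cab}$ be the weight $w$ parts of $\delta\mathcal C$ and $\delta X$. Every term in (2), (3) and (6) contains an $O_1$ field. At weight $w$ these equations therefore reduce to their linearizations about (14), in which $\mathcal G\tilde X$ does not appear.

The second equation in (3) gives $\nabla_d\psi_{abc}{}^d=0$, or equivalently $\nabla_{[e}\psi_{cd]ab}=0$. In the background, with $K=\partial_v$,
$$\bar{\mathcal F}_a{}^c\bar{\mathcal F}_c{}^b=\delta_a^b,\qquad\bar{\mathcal F}_{ab}\Upsilon^b=-K_a/r,\qquad\nabla_aK_b=rF_{ab}.$$
Since $\bar{\mathcal F}$ commutes with $\psi$, (6) becomes
$$\xi_{cab}=-\psi_{abcd}K^d.\tag{16}$$
Insert this in (2). Using $\nabla_{[e}\psi_{cd]ab}=0$ on the left, we obtain
$$K^d\nabla_d\psi_{abec}+\psi_{abdc}\nabla_eK^d+\psi_{abed}\nabla_cK^d=-\psi_{dbec}\nabla_aK^d-\psi_{adec}\nabla_bK^d .$$
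*This is precisely $\mathcal L_K\psi=0$.*

So $r\psi_{abc}{}^d$ is a static, homogeneous, self-dual linearized Weyl field on Minkowski space. Its Cartesian components $Q_{ij}$ along $i0j0$ are symmetric, trace-free, curl-free and of degree $-w-2$. Hence $Q_{ij}=-\partial_i\partial_j\big(R^{-w}\kappa(\hat x)\big)$, where $\kappa$ is a homogeneous complex harmonic polynomial of degree $w-1$. By (9) and (10), this is exactly the Weyl field produced by adding $\kappa$ to $h$.

If $w\geq2$, we add $\kappa$ to $h$. Then $\psi=0$, and $\xi=0$ by (16). In Gaussian coordinates, $\nabla_rF_{rA}=\partial_rF_{rA}$ and $C_{rArB}=-\frac12\partial_r^2q_{AB}$, up to products of two $O_1$ terms. The weight $w$ terms of $\delta F_{rA}$ and $\delta q_{AB}$ at $v=0$ are proportional to $r^{w-1}$ and $r^w$. They must therefore vanish.

If $w=1$, then $\kappa$ is a constant, and we must show that it is real. On $S$,
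$$\nabla_BF_{rA}=\mathring D_BF_{rA}-\tfrac12\partial_rq_{AB}.\tag{17}$$
Changing $\chi$ shifts $F_{rA}$ by $-\mathring D_A\chi$, so we can make $\delta F_{rA}$ divergence-free on $S$. By (17) and $dF=0$, its curl is given by ${\rm Re}\,\xi_{rAB}$. By (16) and self-duality, this is a nonzero constant times $({\rm Im}\,\kappa)\,\epsilon_{AB}$. Integration over $S$ gives ${\rm Im}\,\kappa=0$, and then $\delta F_{rA}=0$ on $S$. Setting $h(0)=\kappa$ makes $\xi=0$, and (17) gives $\delta\,\partial_rq_{AB}=0$ on $S$.

In both cases, Lemma 1 and (15) now yield
$$\delta g,\ \delta F,\ \delta\Omega/r=O_{w+1}.\tag{18}$$

**The second Maxwell field:** It remains to improve $\delta\mathcal G$. This field enters the equations for $g$ quadratically, and we control it with (7). Represent a self-dual form on Minkowski space by its Cartesian components $\phi_i=\phi_{i0}$. Call a series $R^{-p}\sum_{j\geq0}(v/R)^je_j(\hat x)$, with smooth $e_j$, *homogeneous of order $p$*.

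*Lemma 2. Let $p\geq2$, and let $E$ be the gradient of a harmonic function of degree $1-p$. Let $\phi$ be a formal self-dual Maxwell field, homogeneous of order $p'$.*

*(A) If $p'=p$ and $\Box(\phi_i\bar\phi_j-E_i\bar E_j)=0$, then $\phi=\mu E$ for a constant $\mu$ with $|\mu|=1$.*

*(B) If $p'>p$, $E\ne0$ and $\Box(\phi_i\bar E_j+E_i\bar\phi_j)=0$, then $\phi=0$.*

*Proof.* For a homogeneous scalar wave of order $p$ in the spherical harmonic sector $L$, the wave equation is the recursion
$$2(j+1)(p+j)\,e_{j+1}=-(p+j+L)(p+j-1-L)\,e_j .$$
With $z=v/2R$, the solution is $R^{-p}f_{p,L}(z)\,e_0$, where
$$f_{p,L}={}_2F_1(p+L,\,p-1-L;\,p;-z)=(1+z)^{1-p}\,{}_2F_1(-L,L+1;\,p;-z).\tag{19}$$
This function has the following properties:

- It is rational, and behaves as a nonzero multiple of $z^{L+1-p}$ at infinity.
- For $L\ge p-1$ it is a polynomial with non-negative coefficients, and is constant only for $L=p-1$.
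- For $L<p-1$ it has a pole of order exactly $p-1$ at $z=-1$, because the last factor there equals $(p-L-1)_L/(p)_L\neq0$.

The components $E_i$ lie in the sector $L=p-1$.

In case (A), the spherical mean of $\sum_i(|\phi_i|^2-|E_i|^2)$ is a wave of order $2p$ with $L=0$. Hence
$$\sum_La_Lf_{p,L}(z)^2=c_0+c_1(1+z)^{1-2p},\tag{20}$$
where $a_L\ge0$ is the squared norm of the sector $L$ part of the leading coefficient of $\phi$. The sum converges coefficient by coefficient, by smoothness.

The terms with $L\ge p-1$ sum to a series with non-negative coefficients. By (20), that series is also a real rational function whose only possible pole is at $z=-1$. Such a pole would make its coefficients eventually alternate in sign, so there is none. The pole of order $2p-1$ gives $c_1=0$. The pole of order $2p-2$, whose coefficient is a sum of non-negative terms, gives $a_L=0$ for $L<p-1$. Constancy of the remaining sum gives $a_L=0$ for $L\ge p$.

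Thus $\phi$ is static and lies in the sector $p-1$. The tensor $\phi_i\bar\phi_j-E_i\bar E_j$ is then a static wave of order $2p$, so it lies in the sector $2p-1$. As a sum of products it contains only sectors up to $2p-2$. It therefore vanishes. If $E=0$ we are done. Otherwise $\phi=\mu E$ with $|\mu|=1$ wherever $E\neq0$.

In case (B), consider the sector $J$ part of $\phi_i\bar E_j+E_i\bar\phi_j$. As a wave it is proportional to $f_{p+p',J}$. As a product it is a finite combination of the $f_{p',L}$ with $|L-J|\le p-1$. These grow with distinct exponents $L+1-p'$, all larger than $J+1-p-p'$. So the sector $J$ part vanishes for every $J$, and $\phi=\mu E$ with $\mu$ imaginary wherever $E\neq0$.

In both cases Maxwell's equations give $d\mu=0$ wherever $E\cdot E\ne0$. That set is dense. Indeed, for $E=\nabla\Phi$ we have $2E\cdot E=\Delta\Phi^2$. If $\Phi^2$ were harmonic it would lie in the sector $2p-3$, whereas it contains only sectors up to $2p-4$. In (A), analyticity now makes $\mu$ a single constant. In (B), $\mu$ has nonzero order and hence vanishes. ∎

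Let $w_0-1$ be the lowest degree present in the updated $h$, and put $w_0=w$ if $h=0$. In the Kelvin pair, $X=\tilde X=O_{w_0}$. The leading part of $\tilde{\mathcal F}$ is a static multipole $E$ as in Lemma 2, with $p=w_0+1$.

By (18), the left sides of (7) for the two configurations agree through weight $w+w_0$. So the right sides agree as well. The weight $w-1$ part of $\delta\tilde{\mathcal F}$ is a flat self-dual Maxwell field $\varphi$ of order $w+1$. For flat waves, $2\,\partial_cA\,\partial^cB=\Box(AB)$. Hence the weight $w+w_0$ part of (7) is one of the hypotheses of Lemma 2:

- If $w_0<w$, it is (B) with $\phi=\varphi$, so $\varphi=0$.
- If $w_0=w$, it is (A) with $\phi=E+\varphi$. A constant duality rotation of $\tilde F$ then makes $\varphi=0$, and leaves the lower weights unchanged because they vanish.

This proves $(I_{w+1})$.

The Taylor series at $S$ therefore agrees to arbitrarily high order in $r$ with that of a Kelvin pair. In particular it is independent of $v$. The same is true at each nearby cross-section $v={\rm const}$, so all coefficients of the expansion in $r$ are constant along the generators. This proves (b). The Bondi mass, news and charge depend on finitely many of these coefficients, so they take their Kelvin pair values.

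**From series to space-times:** To prove (c), we measure the failure of (11) by
$$Y_a=\bar\gamma_a{}^b\gamma_b{}^c\Upsilon_c-|\Upsilon|^2\Upsilon_a,\qquad Z=X-\tilde X.\tag{21}$$
Both vanish on local Kelvin pairs. By (b), both vanish to infinite order on $\mathfrak h$. In the analytic case they are therefore zero. We now show that they are also zero in the smooth case if $m\ne0$.

Take norms in the frame $(r^{-1}\partial_v,\,r\partial_r,\,\mathring e_A)$. By (b), the connection coefficients are bounded in this frame, and $g,\gamma,\Upsilon,\mathcal G,\mathcal C$ tend to their background values at the rate $O(r)$. In particular $\gamma$ is invertible.

Write $\gamma^2=s^2\mathbb 1$, and split $\Upsilon$ along the timelike and spacelike principal planes of $\gamma$. Then
$$Y=(|s|^2-|\Upsilon|^2)\Upsilon_\parallel-(|s|^2+|\Upsilon|^2)\Upsilon_\perp .$$
Near the background, $\{Y=0\}$ is therefore a submanifold of the space of pairs $(\gamma,\Upsilon)$, and $|Y|$ is comparable to the distance from it. Its points are those of the form (11), for some $U$ and some unit timelike $T\perp\Upsilon$.

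Let $\mathcal J=(\Omega,\gamma,\Upsilon,\mathcal G,\mathcal C)$. *Up to a Lorentz transformation, every such value of $\mathcal J$ with $Y=0$ occurs in a local Kelvin pair.* To see this, prescribe $\Omega$, $U$, the gradient of $U$ and its trace-free Hessian at a point. By (9) and (10) for $\tilde g$, the gradient ranges over all $\mathcal G$, and the Hessian then ranges over all $\mathcal C$.

Equation (6) can be written as $\bar\gamma_c{}^dX_{dab}=\mathcal C_{abc}{}^d\Upsilon_d-\bar{\mathcal G}_c{}^dZ_{dab}$, and solved for $X$. Together with (4) and (5), this gives
$$\nabla\Upsilon=A_1,\qquad\nabla\gamma=A_2+Z,\qquad\nabla\mathcal G=A_3+A_4\cdot Z.\tag{22}$$
The $A_i$ are universal smooth functions of $(\gamma,\Upsilon,\mathcal G,\mathcal C)$, and $A_1,A_2$ do not involve $\mathcal C$.

Use (22) to compute $\nabla Y$. Use it also, with the Ricci identity for $\gamma$, to compute $\nabla_{[e}Z_{c]ab}$. Each result is a universal function of $(\gamma,\Upsilon,\mathcal G,\mathcal C)$ plus terms linear in $Z$. The universal functions vanish on local Kelvin pairs, and hence on all of $\{Y=0\}$. Therefore
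$$|\nabla Y|+|\nabla_{[e}Z_{c]ab}|\le C\,(|Y|+|Z|).\tag{23}$$

The other derivatives of $Z$ are controlled by (7). With $\Sigma=X+\tilde X$, that equation says
$$Z_{cad}\bar\Sigma^c{}_b{}^d+\Sigma_{cad}\bar Z^c{}_b{}^d=0.\tag{24}$$
By (b), $\Sigma/r$ and its covariant derivative are bounded, and the limit of $\Sigma/r$ is set by the Coulomb field. Use the static orthonormal frame of (14), with axis 1 radial. Then $\Sigma_{0i0}/r\to0$ and $\Sigma_{ki0}/r\to2m\lambda_i\delta_{ki}$, where $(\lambda_1,\lambda_2,\lambda_3)=(2,-1,-1)$.

Let $\mathcal P$ be the real vector space of Hessians of flat self-dual Maxwell fields $\phi$ that are homogeneous quadratic polynomials and satisfy
$$\lambda_j\partial_j\phi_i+\lambda_i\partial_i\bar\phi_j=0\qquad(\text{no sum}).\tag{25}$$
The tensor $Z$ is self-dual and obeys $Z_{[cab]}=0$. Divide (24) by $r$ and differentiate it. Since $m\neq0$, the result and (23) give
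$${\rm dist}(\nabla Z,\mathcal P)\le C\,(|Y|+|Z|+r|\nabla Z|).\tag{26}$$

*A field $\phi$ of this kind with $\partial_3\phi=0$ is zero.* Indeed, (25) with $j=3$ shows that $\phi_3$ depends only on $t$. Maxwell's equations, $\partial_t\phi=\pm i\,{\rm curl}\,\phi$, then show that $\phi_1,\phi_2$ depend only on $x^1,x^2$. In the remaining equation $\partial_t\phi_3=\pm i(\partial_1\phi_2-\partial_2\phi_1)$, the two sides are linear forms in different variables, so both vanish. Since $|\lambda_1|\ne|\lambda_2|$, (25) now gives $\partial_1\phi_2=\partial_2\phi_1=0$. Thus $\phi_1\propto(x^1)^2$ and $\phi_2\propto(x^2)^2$, and ${\rm div}\,\phi=0$ makes both zero.

By rotational symmetry, the same holds for every direction tangent to the sphere. Let $\pi$ restrict the derivative index to these directions. Then $\pi$ is injective on $\mathcal P$, so
$$|\nabla Z|\le C\big(|\pi\nabla Z|+{\rm dist}(\nabla Z,\mathcal P)\big).$$
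Moreover, $\pi\mathcal P$ contains no nonzero element $\eta\otimes Z_0$ with $\eta$ a real covector. So the operator that sends $Z$ to the part of $\pi\nabla Z$ orthogonal to $\pi\mathcal P$ has injective symbol. Up to bounded terms of order zero, it is a fixed operator on the unit sphere.

The elliptic estimate for this operator, together with (26), gives
$$\|\nabla Z\|\le C\,(\|Y\|+\|Z\|+r\|\nabla Z\|)$$
in $L^2$ of each sphere of constant $(v,r)$. For small $r$ the last term can be absorbed. By (23), $I=\|Y\|^2+\|Z\|^2$ then obeys $|r\partial_rI|\le CI$. Thus $I(r)\le(r/\epsilon)^CI(\epsilon)$ for $\epsilon<r$. Since $I$ vanishes to infinite order, letting $\epsilon\to0$ gives $Y=Z=0$.

It remains to recover the Kelvin pair when $Y=Z=0$. Define $U$ by $\gamma^2=U^{-2}\mathbb 1$ and $U\,\hat=\,1$, and set
$$H=U/\Omega,\qquad K^a=-U\gamma^{ab}\nabla_b\Omega,\qquad N^a=|H|^2(\nabla^a\Omega-K^a).$$
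In (12) these are the potentials and the vector fields $\partial_u$ and $\partial_\Omega$. By (22) and (1), their first two covariant derivatives and the Riemann tensor are universal functions of $\mathcal J$. Every identity among these quantities that holds on local Kelvin pairs therefore holds here. In particular:

- $K$ is a Killing field of squared norm $-|H|^{-2}$ that preserves $\Omega$, $H$ and $N$.
- Equations (9) hold for both metrics.
- On the space of orbits of $K$, the metric $\sigma_{ab}=|H|^{-2}g_{ab}+K_aK_b$ satisfies ${\rm Hess}_\sigma(\Omega^2/2)=\sigma$, and $H$ is harmonic.
- $N(\Omega)=1$, and $N$ projects to the unit vector ${\rm grad}_\sigma\Omega$.

By (b), $N$ extends smoothly to $\mathfrak h$. Carry $u=v+\chi$ and $x^A$ off $\mathfrak h$ along $N$. Then $K=\partial_u$, $N=\partial_\Omega$ and $\sigma=d\Omega^2+\Omega^2\mathring q$. The orbit space is thus a punctured Euclidean ball. The harmonic function $h=H-1/\Omega$ is bounded, so it extends to the center, where $h(0)=m$. The metric has the form (12) with $\alpha\,\hat=\,0$, and (9) fixes $\partial_\Omega\alpha$ and both Maxwell fields. This proves (c). ∎

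**Discussion:** The complementarity of $\Delta^+$ and $\mathscr I^+$ found in [1] is a strict exclusion in vacuum. In Einstein–Maxwell theory the two roles overlap, and the overlap consists of the Kelvin pairs in the sense of the Theorem. This also determines when the inverted horizon of [7] is itself an electrovacuum horizon. The Bondi mass and news impose necessary conditions, but the full condition is much stronger: one harmonic function must generate all the gravitational and electromagnetic multipoles.

The overlap is nevertheless large. Take a Majumdar–Papapetrou space-time with
$$H=1+\frac{m_0}{|\vec x|}+\sum_k\frac{m_k}{|\vec x-\vec x_k|},$$
and set $\vec y=m_0^2\,\vec x/|\vec x|^2$. The metric $(m_0/|\vec x|)^2g$ is again Majumdar–Papapetrou, with masses $m_0$ at $\vec y=0$ and $m_0m_k/|\vec x_k|$ at the image points $\vec y_k$. Its null infinity is the original horizon at $\vec x=0$, and the original null infinity is one of its horizons. If all $|\vec x_k|=m_0$, the two space-times are isometric. This gives conformal isometries of Couch–Torrence type for any number of black holes, with arbitrary masses and, in general, no spatial symmetry.

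One case is not fully settled. For zero Bondi mass and non-analytic fields we have proved agreement to all orders, but not equality, because the estimate (26) uses the Coulomb field. We have also not treated $\Lambda\neq0$, other matter fields, or a null infinity of finite differentiability.

In a canon by inversion, the second voice sings the first upside down, and only special melodies allow it. For the horizon and null infinity, those melodies are the harmonic functions.
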